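\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\MS}{\overline{\mathrm{MS}}}

\begin{document}

\title{Four-dimensional lattice constants and the WZ method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We evaluate the constant $F_0=4.3692\ldots$ of the four-dimensional hypercubic lattice, which has been known only numerically and has been treated as one of three independent constants of lattice perturbation theory. We prove that $F_0=\gamma+4\log 2+\frac{2}{3}\pi^2Z_0$, where $Z_0$ is the four-dimensional Watson integral. This puts the Hasenfratz--Hasenfratz ratio $\Lambda_{\MS}/\Lambda_{\mathrm{lat}}$ in closed form, in terms of the central $L$-value of a newform of weight $4$ and level $6$. We also prove Laporta's conjectured formula for the remaining constant $Z_1$.
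\end{abstract}

\maketitle

\section{Introduction}

In this paper we complete the analytic evaluation of the basic constants attached to the Laplacian on $\mathbb{Z}^4$. For $k\in[-\pi,\pi]^4$, and for a function $g$ on this cube, put
\begin{equation*}
\omega(k):=4\sum_{j=1}^{4}\sin^2\frac{k_j}{2},\qquad
\avg{g}:=\frac{1}{(2\pi)^4}\int_{[-\pi,\pi]^4}g(k)\dd^4k.
\end{equation*}
The constants in question are
\begin{align*}
Z_0&:=\avg{\frac{1}{\omega}}=0.154933390231060\ldots,\\
Z_1&:=\avg{\frac{(1-\cos k_1)(1-\cos k_2)}{\omega}}=0.107781313539874\ldots,\\
F_0&:=\gamma+\lim_{m\to0}\left(\log m^2+16\pi^2\avg{\frac{1}{(\omega+m^2)^2}}\right)=4.369225233874758\ldots,
\end{align*}
where $\gamma$ is Euler's constant. Caracciolo, Menotti and Pelissetto reduced all bosonic one-loop lattice integrals at zero external momentum to these three numbers \cite{CMP}. They have served as a basis ever since, sometimes in other notation; see the survey of Capitani \cite{Ca}, and the master integrals of Becher and Melnikov \cite{BM}. L\"uscher and Weisz use $P_1=Z_0$ and $P_2=(F_0-\gamma)/(16\pi^2)$, and they compute $P_2$ by numerical integration \cite[Appendix~D]{LW1}. The constant $F_0$ accompanies every logarithmic divergence in these integrals. In particular it enters the ratio $\Lambda_{\MS}/\Lambda_{\mathrm{lat}}$ between the scales of continuum and lattice gauge theory, first computed by A.~Hasenfratz and P.~Hasenfratz in 1980 \cite{HH}.

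The problem of evaluating such constants analytically was taken up by Laporta, after a remark of Schr\"oder \cite[Section~5]{Lap}. Laporta introduced the integrals
\begin{align*}
C&:=\frac{4\pi^2}{27}\int_0^1{}_2F_1\left(\tfrac13,\tfrac23;1;x\right)^2\frac{\dd x}{\sqrt{1-x}},\\
E&:=\frac{4\pi^2}{27}\int_0^1{}_2F_1\left(-\tfrac13,\tfrac13;1;x\right)^2\frac{\dd x}{\sqrt{1-x}},
\end{align*}
and he conjectured, on the strength of $2400$ digits, that
\begin{align}
\pi^3Z_0&=\frac{3\sqrt3}{8}\,C,\label{laporta Z0}\\
\pi^3Z_1&=\frac{\pi^3}{4}-\frac{\pi}{3}-\frac{\sqrt3}{20}\,(3C+7E).\label{laporta Z1}
\end{align}
Zhou proved \eqref{laporta Z0} in \cite{Zh1}. That paper, together with his proof of a conjecture of Broadhurst \cite[Theorem~4.2.5]{Zh2}, also gives
\begin{equation}\label{Z0 L-value}
Z_0=\frac{3}{\pi^2}L(f,2),\qquad f(\tau):=\left(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\right)^2.
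\end{equation}
Here $f$ is the newform of weight $4$ and level $6$, and $L(f,2)=0.5097104233\ldots$ is its central $L$-value. We know of no earlier proof of \eqref{laporta Z1}, and of no formula for $F_0$, even a conjectural one.

Our main result is that $F_0$ is not an independent constant:
\begin{equation}\label{main formula}
F_0=\gamma+4\log2+\frac{2\pi^2}{3}Z_0.
\end{equation}
In the notation of L\"uscher and Weisz this reads
\begin{equation*}
P_2=\frac{P_1}{24}+\frac{\log 2}{4\pi^2},
\end{equation*}
which can be checked against their values $P_1=0.15493339023106021(1)$ and $P_2=0.02401318111946489(1)$ \cite[Appendix~B]{LW2}. By \eqref{Z0 L-value}, an equivalent statement is
\begin{equation}\label{F0 L-value}
F_0=\gamma+4\log 2+2L(f,2).
\end{equation}

Section \ref{section: WZ} contains the proof of \eqref{main formula}. We insert a parameter into a divergent series of return probabilities, and we sum the resulting series with a Wilf--Zeilberger pair. We then deduce that, for Wilson's action with gauge group $SU(N)$,
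\begin{equation}\label{Lambda formula}
\frac{\Lambda_{\MS}}{\Lambda_{\mathrm{lat}}}
=4\exp\left(\frac{21}{11}L(f,2)+\frac{3\pi^2-1}{22}-\frac{3\pi^2}{11N^2}\right).
\end{equation}
We also find the constant terms in two logarithmic laws on $\mathbb{Z}^4$, one for the biharmonic potential kernel and one for intersections of random walks. In Section \ref{section: Bessel} we express $Z_1$ as a Bessel moment, and we prove \eqref{laporta Z1}. The last section compares \eqref{main formula} with a series for $1/\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A WZ-pair for the Domb numbers}\label{section: WZ}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first recall the method. Following Wilf and Zeilberger \cite{WZ}, call $(F,G)$ a WZ-pair when
\begin{equation}\label{WZ equation}
F(n+1,x)-F(n,x)=G(n,x+1)-G(n,x).
\end{equation}
If $F(n,x)$ vanishes at $n=0$ and tends to zero as $n\to\infty$, then $\sum_{n\ge0}G(n,x)$ has period $1$ in $x$. A periodic function with a limit at infinity is constant. Guillera and Rogers use this argument to sum one-parameter hypergeometric series, and they obtain series for $\log2$ from the constant term at a pole \cite{GR}. We use both of these techniques. Our $F$ and $G$ are not hypergeometric, and the telescoping comes from a three-term recurrence.

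The link with the lattice is provided by the Domb numbers
\begin{equation*}
D_n:=\sum_{n_1+n_2+n_3+n_4=n}\left(\frac{n!}{n_1!\,n_2!\,n_3!\,n_4!}\right)^2
=\sum_{j=0}^n\binom{n}{j}^2\binom{2j}{j}\binom{2n-2j}{n-j},
\end{equation*}
which begin $1,4,28,256$. Write $(x)_n=x(x+1)\cdots(x+n-1)$, and set
\begin{equation*}
d_n:=\frac{D_n}{16^n},\qquad
w_n:=\binom{2n}{n}\frac{1}{4^n}=\frac{(\frac12)_n}{n!},\qquad
u_n:=w_nd_n.
\end{equation*}
In this normalization the well-known recurrence for the Domb numbers \cite{CCL} is
\begin{equation}\label{domb recurrence}
8(n+1)^3d_{n+1}=(2n+1)(5n^2+5n+2)\,d_n-2n^3d_{n-1},
\end{equation}
where the last term is absent for $n=0$.

A closed walk of length $2n$ on $\mathbb{Z}^4$ takes $n_j$ steps in each direction along the $j$-th axis, with $n_1+\dots+n_4=n$. There are therefore $\binom{2n}{n}D_n$ such walks (compare \cite{GM}), and $u_n$ is the probability that simple random walk is at the origin after $2n$ steps. The local central limit theorem \cite[Theorem~1.2.1]{Law} and Stirling's formula give
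\begin{equation}\label{asymptotics}
u_n=\frac{2}{\pi^2n^2}+O(n^{-3}),\qquad
w_n^2=\frac{1}{\pi n}+O(n^{-2}),\qquad
d_n=O(n^{-3/2}).
\end{equation}
Let $\lambda=\frac14\sum_j\cos k_j$. Then $\avg{\lambda^{2n}}=u_n$, and the odd moments of $\lambda$ vanish. Since $\omega+m^2=8(1-z\lambda)/z$ with $z=8/(8+m^2)$, we have
\begin{equation}\label{propagator series}
\avg{\frac{1}{(\omega+m^2)^2}}=\frac{z^2}{64}\sum_{n=0}^{\infty}(2n+1)u_nz^{2n}.
\end{equation}
Expanding $\avg{(\omega+m^2)^{-1}}$ in the same way, and letting $m\to0$ by monotone convergence, we get
\begin{equation}\label{Z0 series}
8Z_0=\sum_{n=0}^{\infty}u_n.
\end{equation}
Thus $F_0$ measures the finite part of the divergent series $\sum(2n+1)u_n$. The finite part becomes elementary when $2n+1$ is replaced by $3n+1$.

\begin{theorem}\label{theorem F0}
We have
\begin{equation}\label{log 2 series}
\sum_{n=0}^{\infty}\left((3n+1)\binom{2n}{n}\frac{D_n}{64^n}-\frac{6}{\pi}\binom{2n}{n}^2\frac{1}{16^n}\right)=-\frac{12\log2}{\pi^2},
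\end{equation}
and consequently
\begin{equation*}
F_0=\gamma+4\log2+\frac{2\pi^2}{3}Z_0.
\end{equation*}
\end{theorem}

We derive Theorem \ref{theorem F0} from the next identity, whose $n$-th term tends to $(3n+1)u_n$ as $x\to0$.

\begin{theorem}\label{theorem WZ}
For every real $x>0$,
\begin{equation}\label{parameter identity}
\sum_{n=0}^{\infty}(3n+1)\frac{(\frac12-x)_n}{(1+2x)_n}\,\frac{D_n}{16^n}
=\frac{2}{\pi}\,\frac{\Gamma(x)\Gamma(x+1)}{\Gamma^2(x+\frac12)}.
\end{equation}
\end{theorem}

\begin{proof}
Put $t_n(x):=(\frac12-x)_n/(1+2x)_n$, and define
\begin{equation*}
U(n,x):=\frac{\Gamma^2(x+\frac12)}{\Gamma(x)\Gamma(x+1)}\,t_n(x),\qquad
H(n,x):=\frac{U(n,x)}{6x(n+2x+1)}.
\end{equation*}
We claim that
\begin{equation}\label{the pair}
\begin{split}
F(n,x)&:=n^3\big(8H(n-1,x)\,d_n-2H(n,x)\,d_{n-1}\big),\\
G(n,x)&:=(3n+1)\,U(n,x)\,d_n
\end{split}
\end{equation}
is a WZ-pair, where $F(0,x)$ is understood to be $0$.

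Use \eqref{domb recurrence} to remove $d_{n+1}$ from $F(n+1,x)$. The terms containing $d_{n-1}$ then cancel in $F(n+1,x)-F(n,x)$. After division by $d_n$, equation \eqref{WZ equation} becomes
\begin{multline}\label{adjoint equation}
(2n+1)(5n^2+5n+2)H(n,x)-2(n+1)^3H(n+1,x)-8n^3H(n-1,x)\\
=(3n+1)\big(U(n,x+1)-U(n,x)\big),
\end{multline}
with the third term absent for $n=0$. Let $y=x+\frac12$. By continuity we may suppose that $y$ is not an integer. From the definitions,
\begin{gather*}
\frac{H(n+1,x)}{H(n,x)}=\frac{n+1-y}{n+2y+1},\qquad
\frac{U(n,x)}{H(n,x)}=3(2y-1)(n+2y),\\
\frac{U(n,x+1)}{U(n,x)}=\frac{-8y^4}{(2y-1)(n-y)(n+2y)(n+2y+1)}.
\end{gather*}
Multiplying \eqref{adjoint equation} by $(n-y)(n+2y+1)/H(n,x)$ therefore turns it into
\begin{multline*}
(2n+1)(5n^2+5n+2)(n-y)(n+2y+1)\\
-2(n+1)^3(n-y)(n+1-y)-8n^3(n+2y)(n+2y+1)\\
=-3(3n+1)\big((2y-1)(n-y)(n+2y)(n+2y+1)+8y^4\big).
\end{multline*}
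When expanded in powers of $y$, both sides are equal to
\begin{equation*}
-3(3n+1)\big((6n^2+2n+2)\,y^2+n(n-1)(2n+1)\,y-n^2(n+1)\big).
\end{equation*}
This proves the claim.

For fixed $x>0$ we have $t_n(x)=O(n^{-1/2-3x})$. By \eqref{asymptotics} it follows that $G(n,x)=O(n^{-1-3x})$ and $F(n,x)=O(n^{-3x})$. Hence $S(x):=\sum_{n\ge0}G(n,x)$ converges, and summing \eqref{WZ equation} over $n$ shows that $S(x+1)=S(x)$.

Now let $x\to\infty$. The gamma quotient in $U$ tends to $1$, and $t_n(x)\to(-\frac12)^n$. For $x\ge1$ we have
\begin{equation*}
\frac{|n+\frac12-x|}{n+1+2x}\le\max\left(\frac12,\ \frac{n-\frac12}{n+3}\right)\le\frac{n+1}{n+2},
\end{equation*}
so that $|t_n(x)|\le1/(n+1)$. Since $\sum d_n$ converges, dominated convergence gives
\begin{equation}\label{limit at infinity}
\lim_{x\to\infty}S(x)=\sum_{n=0}^{\infty}(3n+1)\frac{D_n}{(-32)^n}.
\end{equation}
Thus $S$ is constant. At $x=\frac12$ all terms with $n\ge1$ vanish, so the constant is $U(0,\frac12)=2/\pi$. This is \eqref{parameter identity}.
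\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem F0}]
The $n$-th term of \eqref{log 2 series} is
\begin{equation*}
e_n:=(3n+1)u_n-\frac{6}{\pi}w_n^2,
\end{equation*}
and $e_n=O(n^{-2})$ by \eqref{asymptotics}. If $0<x<\frac12$, then $0<t_n(x)/w_n\le1$, and this ratio tends to $1$ as $x\to0$. By dominated convergence,
\begin{equation*}
\sum_{n=0}^{\infty}e_n=\lim_{x\to0^+}\left(\sum_{n=0}^{\infty}(3n+1)t_n(x)d_n-\frac{6}{\pi}\sum_{n=0}^{\infty}t_n(x)w_n\right).
\end{equation*}
Theorem \ref{theorem WZ} evaluates the first sum. Gauss's summation theorem evaluates the second:
\begin{equation*}
\sum_{n=0}^{\infty}t_n(x)w_n={}_2F_1\left(\tfrac12-x,\tfrac12;1+2x;1\right)
=\frac{\Gamma(1+2x)\Gamma(3x)}{\Gamma(\frac12+2x)\Gamma(\frac12+3x)}.
\end{equation*}
In terms of $h(x):=\sqrt{\pi}\,\Gamma(1+x)/\Gamma(\frac12+x)=1+2x\log2+O(x^2)$, we obtain
\begin{equation*}
\sum_{n=0}^{\infty}e_n=\lim_{x\to0^+}\frac{2}{\pi^2x}\big(h(x)^2-h(2x)h(3x)\big)=-\frac{12\log2}{\pi^2},
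\end{equation*}
which is \eqref{log 2 series}.

To pass to $F_0$, substitute
\begin{equation}\label{splitting}
(2n+1)u_n=\frac23e_n+\frac13u_n+\frac{4}{\pi}w_n^2
\end{equation}
into \eqref{propagator series}. The series $\sum e_n$ and $\sum u_n$ converge absolutely, and their values are given by \eqref{log 2 series} and \eqref{Z0 series}. The remaining series is a complete elliptic integral, and as $z\to1^-$ it has the classical behavior
\begin{equation}\label{K asymptotic}
\sum_{n=0}^{\infty}w_n^2z^{2n}=\frac{1}{\pi}\log\frac{16}{1-z^2}+o(1).
\end{equation}
Since $1-z^2=\frac14m^2+O(m^4)$, it follows that
\begin{align*}
16\pi^2\avg{\frac{1}{(\omega+m^2)^2}}
&=\frac{\pi^2}{4}\left(-\frac{8\log2}{\pi^2}+\frac83Z_0+\frac{4}{\pi^2}\log\frac{64}{m^2}\right)+o(1)\\
&=-\log m^2+4\log2+\frac{2\pi^2}{3}Z_0+o(1)
\end{align*}
as $m\to0$. The formula for $F_0$ follows from its definition.
\end{proof}

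The gamma quotient in \eqref{parameter identity} also occurs in \cite[Theorem~2]{GR}, as the value of two hypergeometric series. A second route to \eqref{parameter identity} is to take a Mellin transform of Rogers' cubic transformation between $\sum D_nz^n$ and ${}_3F_2(\frac13,\frac12,\frac23;1,1;\,\cdot\,)$ \cite{Ro}. Zhou uses that transformation in his work on $Z_0$ \cite{Zh1}.

We turn to applications. Consider pure $SU(N)$ gauge theory with Wilson's action, lattice spacing $a$ and bare coupling $\alpha_0$. Its $\MS$ coupling has an expansion $\alpha_{\MS}(s/a)=\alpha_0+\delta(s)\alpha_0^2+\cdots$, and $\Lambda_{\MS}/\Lambda_{\mathrm{lat}}$ is the value of $s$ for which $\delta(s)=0$. We take the one-loop coefficient from L\"uscher and Weisz \cite[(2.5), (2.17), (3.1), (5.7)]{LW2}:
\begin{equation}\label{one loop}
\frac{\delta(s)}{4\pi N}=-\frac{11\log s}{24\pi^2}-\frac{1}{48\pi^2}-\frac{1}{8N^2}+\frac{1}{16}+\frac{5}{36}P_1+\frac{11}{3}P_2.
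\end{equation}

\begin{theorem}\label{theorem Lambda}
The ratio $\Lambda_{\MS}/\Lambda_{\mathrm{lat}}$, that is, the zero of \eqref{one loop}, is given by \eqref{Lambda formula}.
\end{theorem}

\begin{proof}
At the zero we have
\begin{equation*}
\log s=\frac{3\pi^2-1}{22}-\frac{3\pi^2}{11N^2}+\frac{10\pi^2}{33}P_1+8\pi^2P_2.
\end{equation*}
By \eqref{Z0 L-value} and \eqref{F0 L-value}, the last two terms are $\frac{10}{11}L(f,2)$ and $2\log2+L(f,2)$.
\end{proof}

For $N=3$, formula \eqref{Lambda formula} gives the familiar number $28.8093\ldots$.

On $\mathbb{Z}^2$, St\"ohr showed that the potential kernel of simple random walk equals $\frac{2}{\pi}(\log|v|+\gamma+\frac32\log2)+o(1)$ as $|v|\to\infty$ \cite{St}. On $\mathbb{Z}^4$ the kernel with logarithmic growth belongs to the square of the Laplacian. Theorem \ref{theorem F0} supplies its constant term.

\begin{theorem}\label{theorem walks}
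As $|v|\to\infty$ in $\mathbb{Z}^4$,
\begin{equation}\label{potential kernel}
\avg{\frac{1-\cos(k\cdot v)}{\omega^2}}=\frac{1}{8\pi^2}\big(\log(2|v|)+\gamma+L(f,2)\big)+o(1).
\end{equation}
If $X$ and $Y$ are independent simple random walks on $\mathbb{Z}^4$ started at the origin, then as $T\to\infty$,
\begin{equation}\label{intersections}
\mathbb{E}\,\#\{(i,j): i+j\le T,\ X_i=Y_j\}=\frac{4}{\pi^2}\big(\log(2T)+\gamma+2L(f,2)\big)+o(1).
\end{equation}
\end{theorem}

\begin{proof}
We relate the kernel to $P_2$ by a standard subtraction. Let $\chi$ be the indicator function of the ball $|k|<1$, and put
\begin{equation*}
g_m(k):=\frac{1}{(\omega+m^2)^2}-\frac{\chi(k)}{(|k|^2+m^2)^2}.
\end{equation*}
We have $\omega\ge4|k|^2/\pi^2$ and $0\le|k|^2-\omega\le|k|^4/12$. Hence $g_m(k)=O(|k|^{-2})$ uniformly in $m$, and this bound is integrable. In polar coordinates we find that
\begin{equation*}
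\avg{\frac{\chi}{(|k|^2+m^2)^2}}=-\frac{\log m^2+1}{16\pi^2}+o(1),
\end{equation*}
so dominated convergence gives $\avg{g_0}=P_2+1/(16\pi^2)$. By the Riemann--Lebesgue lemma, $\avg{(1-\cos(k\cdot v))g_0}$ tends to this number as $|v|\to\infty$.

The mean of $\cos(k\cdot v)$ over the sphere $|k|=r/|v|$ is $2J_1(r)/r$. As $\varepsilon\to0^+$, Weber's integral gives
\begin{equation*}
\int_0^\infty\frac{2J_1(r)}{r}\,r^{\varepsilon-1}\dd r
=\frac{2^{\varepsilon-1}\Gamma(\varepsilon/2)}{\Gamma(2-\varepsilon/2)}
=\frac1\varepsilon+\log2-\gamma+\frac12+O(\varepsilon),
\end{equation*}
and therefore
\begin{align*}
\avg{\chi\,\frac{1-\cos(k\cdot v)}{|k|^4}}
&=\frac{1}{8\pi^2}\int_0^{|v|}\left(1-\frac{2J_1(r)}{r}\right)\frac{\dd r}{r}\\
&=\frac{1}{8\pi^2}\left(\log\frac{|v|}{2}+\gamma-\frac12\right)+o(1).
\end{align*}
Adding the two contributions, and using $8\pi^2P_2=2\log2+L(f,2)$, we obtain \eqref{potential kernel}.

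The probability that $X_i=Y_j$ is $u_n$ when $i+j=2n$, and it is zero when $i+j$ is odd. So the left-hand side of \eqref{intersections} is $\sum_{n\le T/2}(2n+1)u_n$. By \eqref{asymptotics} and \eqref{K asymptotic}, the series $\sum(\pi w_n^2-\frac{1}{n+1})$ converges absolutely to $\log16$. Hence $\pi\sum_{n\le T/2}w_n^2=\log(8T)+\gamma+o(1)$. Formula \eqref{intersections} now follows from \eqref{splitting}, together with \eqref{log 2 series}, \eqref{Z0 series} and \eqref{Z0 L-value}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Connections with Bessel moments}\label{section: Bessel}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

With $Z_0$ and $F_0$ evaluated, only $Z_1$ is left. Let $I_\nu$ and $K_\nu$ be the modified Bessel functions, with argument $t$ unless another is shown, and define
\begin{equation*}
s_j:=\int_0^\infty t^jI_0K_0^5\dd t.
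\end{equation*}
Zhou proved that $Z_0=6s_1/\pi^4$ \cite{Zh1}. His proof combines a sum rule from \cite{Zh3} with the following evaluation of Bailey, Borwein, Broadhurst and Glasser \cite[Section~4.1]{BBBG}, valid for all integers $n\ge0$:
\begin{equation}\label{domb moment}
\int_0^\infty t^{2n+1}I_0K_0^3\dd t=\frac{\pi^2}{16}\,n!^2\,d_n.
\end{equation}
We follow the same plan for $Z_1$. This time one of the moments diverges, so we need an integration by parts and a subtracted form of the sum rule.

\begin{theorem}\label{theorem Z1}
We have
\begin{equation}\label{Z1 moment}
Z_1=\frac14-\frac{1}{3\pi^2}-\frac{24}{5\pi^4}\,(s_1-4s_3).
\end{equation}
\end{theorem}

\begin{proof}
We first write $Z_1$ in terms of the two series
\begin{equation*}
A:=\sum_{n=0}^{\infty}w_nd_n=8Z_0,\qquad B:=\sum_{n=0}^{\infty}w_nd_{n+1}.
\end{equation*}
By symmetry, $\avg{(1-\cos k_j)/\omega}=\frac18$. Since $1/\omega=\frac12\int_0^\infty e^{-4t+t\sum\cos k_j}\dd t$, it follows that
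\begin{equation*}
Z_1=\frac14-Z_0+\avg{\frac{\cos k_1\cos k_2}{\omega}}=\frac14-\frac{A}{8}+\frac12\int_0^\infty e^{-4t}I_0^2I_1^2\dd t.
\end{equation*}
The definition of $D_n$ shows that $I_0^4=\sum D_n(t/2)^{2n}/n!^2$. Bessel's equation then gives
\begin{equation*}
12I_0^2I_1^2=\left(\frac{\mathrm{d}^2}{\mathrm{d}t^2}+\frac1t\frac{\mathrm{d}}{\mathrm{d}t}-4\right)I_0^4
=\sum_{n=0}^{\infty}(D_{n+1}-4D_n)\frac{(t/2)^{2n}}{n!^2}.
\end{equation*}
The Taylor coefficients of $I_0^2I_1^2$ are non-negative, so we may integrate term by term. The integral of $e^{-4t}(t/2)^{2n}/n!^2$ is $w_n/(4\cdot16^n)$, and we arrive at
\begin{equation}\label{Z1 series}
Z_1=\frac14+\frac{B-A}{6}.
\end{equation}

Next we convert $A$ and $B$ into integrals. Put $\theta=t\frac{\mathrm{d}}{\mathrm{d}t}$, so that
\begin{equation*}
\theta I_0=tI_1,\qquad\theta(tI_1)=t^2I_0,\qquad\theta K_0=-tK_1,\qquad\theta(tK_1)=-t^2K_0.
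\end{equation*}
We need the expansions
\begin{equation}\label{two expansions}
\sum_{n=0}^{\infty}\frac{w_nt^{2n}}{n!^2}=I_0^2,\qquad
\sum_{n=0}^{\infty}\frac{w_nt^{2n+2}}{(n+1)!^2}=2t^2(I_0^2-I_1^2)-2tI_0I_1.
\end{equation}
The first is classical. In the second, both sides are power series without constant term, and $\theta^2$ sends each of them to $4t^2I_0^2$. Now introduce
\begin{equation*}
p:=I_0K_0,\qquad q:=t(I_1K_0-I_0K_1),\qquad r:=t^2I_1K_1.
\end{equation*}
The Wronskian relation $t(I_1K_0+I_0K_1)=1$ gives $tI_1K_0=\frac12(1+q)$, and we have
\begin{equation}\label{pqr system}
\theta p=q,\qquad\theta q=2t^2p-2r,\qquad\theta r=-t^2q,\qquad 4pr=1-q^2.
\end{equation}
Multiply \eqref{two expansions} by $tI_0K_0^3$, and integrate term by term using \eqref{domb moment}. The result is
\begin{equation}\label{A and B integrals}
A=\frac{16}{\pi^2}\int_0^\infty tp^3\dd t,\qquad
B=\frac{32}{\pi^2}\int_0^\infty\beta(t)\,\frac{\dd t}{t},
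\end{equation}
where
\begin{equation*}
\beta(t):=t^4p^3-\tfrac14t^2p\,(1+q)^2-\tfrac12t^2p^2(1+q).
\end{equation*}

As $t\to\infty$ we have $p=\frac{1}{2t}+O(t^{-3})$, $q=O(t^{-1})$ and $r=\frac t2+O(t^{-1})$. In particular the integrals
\begin{equation*}
M_1:=\int_0^\infty tp^3\dd t,\qquad M_3:=\int_0^\infty\left(t^3p^3-\frac18\right)\dd t
\end{equation*}
converge. From \eqref{pqr system} we compute
\begin{align*}
\theta(t^2p^3)&=2t^2p^3+3t^2p^2q,\\
\theta(t^2p^2q)&=2t^4p^3+2t^2p^2q+\tfrac52t^2pq^2-\tfrac12t^2p,\\
\theta(t^2p^2)&=2t^2p^2+2t^2pq,\\
\theta(t^2p+r)&=2t^2p.
\end{align*}
Therefore the function
\begin{equation*}
R(t):=\tfrac12t^2p^2(p+q)+\tfrac54t^2p^2+\tfrac34(t^2p+r)
\end{equation*}
satisfies $\theta R=6t^4p^3+t^2p^3-5\beta$. It tends to zero as $t\to0$, while $R(t)=\frac34t+\frac{5}{16}+o(1)$ as $t\to\infty$. Integrating $\theta R$ against $\mathrm{d}t/t$ yields
\begin{equation*}
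6M_3+M_1-\frac{5\pi^2}{32}B=\frac{5}{16}.
\end{equation*}
We substitute this and $A=16M_1/\pi^2$ into \eqref{Z1 series}, and find that
\begin{equation}\label{Z1 in M}
Z_1=\frac14-\frac{1}{3\pi^2}-\frac{8}{5\pi^2}\,(M_1-4M_3).
\end{equation}

It remains to prove that $\pi^2M_j=3s_j$ for $j=1,3$. The case $j=1$ is the sum rule \cite[Lemma~3.1]{Zh3}, and one contour integration covers both cases. For $0\le\arg z\le\pi$ let $W(z):=K_0(z)K_0(e^{-\pi i}z)$. This function is holomorphic in the upper half plane, it is continuous up to the real axis away from $0$, and it is $O(\log^2|z|)$ near $0$. The asymptotic expansion of $K_0$ holds uniformly for $|\arg z|\le\pi$, and it gives
\begin{equation*}
W(z)=\frac{\pi i}{2z}\left(1+O(|z|^{-2})\right)
\end{equation*}
as $|z|\to\infty$. Thus $zW^3$ and $z^3W^3+\pi^3i/8$ are both $O(|z|^{-2})$ at infinity, and by Cauchy's theorem their integrals over the real line vanish. For $t>0$ we have $K_0(e^{\pm\pi i}t)=K_0\mp\pi iI_0$. Hence $W(\pm t)=K_0(K_0\pm\pi iI_0)$, and
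\begin{equation*}
W(t)^3-W(-t)^3=2\pi i\left(3I_0K_0^5-\pi^2p^3\right).
\end{equation*}
The two vanishing integrals are therefore $2\pi i(3s_1-\pi^2M_1)$ and $2\pi i(3s_3-\pi^2M_3)$. Now \eqref{Z1 moment} follows from \eqref{Z1 in M}.
\end{proof}

\begin{theorem}\label{theorem Laporta}
Laporta's conjecture \eqref{laporta Z1} holds.
\end{theorem}

\begin{proof}
Two of the main results of \cite{Zh1} are the evaluations
\begin{align*}
16s_1&=\frac{4\sqrt3\,\pi^3}{27}\int_0^1{}_2F_1\left(\tfrac13,\tfrac23;1;x\right)^2\frac{\dd x}{\sqrt{1-x}}=\sqrt3\,\pi C,\\
s_1-8s_3&=\frac{7\pi^3}{108\sqrt3}\int_0^1{}_2F_1\left(-\tfrac13,\tfrac13;1;x\right)^2\frac{\dd x}{\sqrt{1-x}}=\frac{7\pi}{16\sqrt3}\,E.
\end{align*}
The average of $s_1$ and $s_1-8s_3$ is then
\begin{equation*}
s_1-4s_3=\frac{\pi}{32\sqrt3}\,(3C+7E).
\end{equation*}
Inserting this into \eqref{Z1 moment}, and multiplying by $\pi^3$, gives \eqref{laporta Z1}.
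\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The factor $3n+1$ in Theorem \ref{theorem F0} is familiar from another setting. Since the function $S$ in \eqref{limit at infinity} is identically $2/\pi$, the pair \eqref{the pair} also proves the known Ramanujan-type series
\begin{equation}\label{ramanujan series}
\sum_{n=0}^{\infty}(3n+1)\frac{D_n}{(-32)^n}=\frac{2}{\pi}
\end{equation}
(see \cite{Ro}). Formulas \eqref{ramanujan series} and \eqref{main formula} lie at the two ends of the family \eqref{parameter identity}. The first is its limit as $x\to\infty$, and the second comes from its constant term at $x=0$.

In the reduction of one-loop bosonic integrals, $F_0$ occurs only in the combination $\log m^2+\gamma-F_0$ \cite{Ca}. By Theorem \ref{theorem F0} this combination equals $\log(m^2/16)-\frac23\pi^2Z_0$, so $Z_0$ and $Z_1$ are the only non-elementary constants required. We expect that no further reduction is possible, in the sense that $\pi$, $\log2$, $Z_0$ and $Z_1$ are algebraically independent. We have no proof of this, and it appears to call for methods of transcendence theory rather than of summation.

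\end{document}
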